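# The Majority Vote Is Intrinsically Universal for Bounded-Change Cellular Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a *bounded-change* cellular automaton, each cell changes state a bounded number of times. The class contains all freezing automata, and hence the usual deterministic models of irreversible growth. Becker, Maldonado, Ollinger and Theyssier asked whether it has an intrinsically universal element.

We show that the majority vote on the square lattice, with two states and the von Neumann neighborhood, is one. Observed at even times, it simulates a two-dimensional cellular automaton if and only if that automaton is bounded-change. The simulation uses a block encoding, a block decoding and a constant slowdown. Two limits complete the result. If simulations must be injective, no bounded-change automaton is universal. In the larger class of convergent automata, none is universal even with decoding.

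## 1 Introduction

Many cellular automata (CA) used as models describe processes that settle, such as crystal growth, epidemics and opinion formation. Three nested classes formalize this: *freezing* CA [9], *bounded-change* CA [18] and *convergent* CA [15]. A basic question about any such class is whether one of its members can reproduce all the others after rescaling space and time. Such a member is called intrinsically universal [1, 3, 4].

Becker, Maldonado, Ollinger and Theyssier [2] designed a five-state planar rule that is universal for freezing CA. They identified monotonicity and the lack of wire crossings as obstacles, and they asked what happens for bounded-change CA.

The majority vote is a standard example of a rule that settles without being freezing. Its orbits approach cycles of length at most two, and its square is bounded-change [8, 14, 5, 17]. It is monotone and planar, and was long expected to be computationally weak. Moore [13] proved that its prediction problem is P-complete in dimension three, and suggested that dimension two might admit a fast parallel algorithm. Hardness results followed for other planar graphs [6] and for signed variants [7]. Montealegre and Ríos-Wilson [12] recently proved P-completeness on the square lattice itself.

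In this paper we determine exactly which CA the planar majority vote simulates at even times: **all bounded-change CA, and no others** (Theorem 2). A P-completeness proof evaluates one finite circuit once. An intrinsic simulation must run forever on the whole plane. Activity may reach a region from any direction after an arbitrarily long silence, and the result may depend on the order of arrivals. No clock can keep running in the meantime, since each cell has only boundedly many changes available.

Our solution represents each event by two fronts, one turning 0s into 1s and the other turning 1s into 0s. The main difficulty is to make fronts of opposite kinds cross. Two small patterns, the *pinwheel* and the *latch*, achieve this.

Several ingredients come from earlier work:

- Fuses, unary state codes and neighborhood matchers are taken from [2].
- Period-two oscillations were used to cross signals in [6].
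- Computing on arrival times with minimum, maximum and inhibition is known as race logic [11, 16].

The proof does not use [12]. Our gates with a single kind of front are of the sort a P-completeness proof needs, and we claim no priority for them.

Section 2 defines simulation and shows that the injective version admits no universal bounded-change CA. Section 3 gives the construction. Section 4 treats convergent CA. The verification of the patterns and the remaining proofs are in the appendices.

## 2 Definitions

All CA are two-dimensional. A CA $G$ has a finite state set $Q_G$, a finite neighborhood $N\subset\mathbb Z^2$ and a local rule $g$. It acts by $G(c)_z=g(c|_{z+N})$. It is:

- *freezing* if states can only decrease for some order;
- *$k$-change* if no cell changes more than $k$ times in any orbit, and *bounded-change* if it is $k$-change for some $k$;
- *convergent* if every cell changes finitely often in every orbit.

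**Definition 1 (Majority vote).** The CA $\mathrm{Maj}$ has states $\{0,1\}$. Each cell takes the majority state among itself and its four nearest neighbors.

The following fact is known [14, 5, 17]. Appendix 6.2 recalls its proof.

**Lemma 1.** *$\mathrm{Maj}^2$ is bounded-change.*

**Definition 2 (Simulation).** Partition $\mathbb Z^2$ into a grid of equal rectangular blocks, indexed by $\mathbb Z^2$. An *encoding* $\phi$ fills block $z$ as a fixed function of the simulated states in $z+C$, for some finite context $C$. A *decoding* $\pi$ computes the simulated state at $z$ as a fixed function of the blocks in $z+C$. We say that $F$ *simulates* $G$ if there are $\phi$, $\pi$ and $S\ge1$ such that
$$\pi\bigl(F^{St}(\phi(c))\bigr)=G^t(c)\qquad\text{for all configurations }c\text{ and all }t\ge0.$$
The simulation is *context-free* if $C=\{0\}$. It is *injective* if moreover $F^S\circ\phi=\phi\circ G$.

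Injective simulation is the notion used in [2], since by compactness an injective encoding has a local left inverse. The general notion lets several blocks represent the same state, as is usual in tile assembly [4]. It makes $G$ a factor of a subsystem of a rescaling of $F$. For bounded-change CA this freedom is necessary.

**Theorem 1 (No injective universality).** *No convergent CA injectively simulates all 4-change CA. In particular, no bounded-change CA is universal for its class under injective simulation.*

With decoding, the existence of *some* universal bounded-change CA follows from [2] and the counter construction below. Our aim is to show that $\mathrm{Maj}^2$ is one.

## 3 Constructing the Simulation

**Two bits per cell.** Given an orbit of $\mathrm{Maj}$, let $A_z$ be the latest state of cell $z$ at a time $t$ with $t+z_1+z_2$ even. Let $B_z$ be its latest state at a time with $t+z_1+z_2$ odd. At each step, every cell refreshes one of its two bits:

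> A bit becomes the majority of five inputs: the bits with the same letter in the four neighbors, and the other bit of its own cell.

We *label* a cell $0,1,a,b$ when $(A,B)$ is $(0,0),(1,1),(1,0),(0,1)$ respectively. Thus $a$ and $b$ are the two phases of a blinking checkerboard. Any initial labeling defines an orbit of $\mathrm{Maj}$.

A cell is *stable* if refreshing either bit would not change it. Counting inputs gives two sufficient conditions.

- **(S1)** A cell labeled 0 or 1 is stable if two neighbors have its label. It is also stable if one neighbor has its label, one is $a$ and one is $b$.
- **(S2)** A cell labeled $a$ or $b$ is stable if three neighbors have its label. It is also stable if two have its label, one is 0 and one is 1.

**Walls and fronts.** A $2\times2$ square of equal states never changes. A *wall* is a cell placed in such a square.

A *positive fuse* is a path of 0s, each having two neighbors that are walls in state 1. A cell of this fuse becomes 1 forever, or *burns*, one step after a neighbor on the path does. So a *positive front* travels along the fuse at speed one, including around corners. A fuse may end in an *anchor*, which is a wall in the fuse's own initial state. *Negative* fuses and fronts are defined by exchanging 0 and 1.

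A front changes the same letter first in every cell of a fuse. We say that this letter *leads*.

**Signals and gates.** Fix a large even period $T$. A fuse with *offset* $\delta$ carries the *value* $x\in\mathbb N\cup\{\infty\}$ if a front passes at time $Tx+\delta$. The value $\infty$ means that no front passes. We write $x^+$ or $x^-$ according to the sign of the fuse, and we put
$$x\lhd y=\begin{cases}x&\text{if }x<y,\\ \infty&\text{otherwise.}\end{cases}$$

A *gate* is a finite stable pattern with input and output fuses, each with a fixed offset. For all sufficiently large even $T$, it must produce the specified output values and send no front out through an input. We picture the inputs on top and the outputs below, and list both from left to right.

**Lemma 2.** *The following gates exist. So do their mirror images and the gates obtained by reversing all signs.*

| Gate | Action | Assumption |
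|---|---|---|
| fork | $x^+\to x^+x^+$ | |
| maximum | $x^+y^+\to\max(x,y)^+$ | |
| minimum | $x^+y^+\to\min(x,y)^+$ | |
| bridge | $y^+x^+\to x^+y^+$ | $x\le y$ |
| inhibitor | $y^+x^-\to(x\lhd y)^-$ | |
| latch | $y^-x^+x^-\to x^+y^-$ | $x\le y$ |
| pinwheel | $y^-y^-x^+\to x^+w^-$, where $w=y$ if $x=y$ and $w=\infty$ otherwise | $x\le y$ |

*There is also a repeater for each sign. It accepts either leading letter and emits a front whose leading letter can be prescribed.*

A *diagram* is a finite planar acyclic network of these gates in which the assumptions always hold. Unused signals end in anchors. We describe a diagram by a sequence of words, where each step applies gates to adjacent letters.

**Cables and crossings.** By monotonicity, a positive front cannot launch a negative one. The inhibitor needs both, so we carry both everywhere. A *cable* with value $x$, written simply $x$, is the pair $x^+x^-$.

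**Lemma 3.** *There are diagrams on cables for $x\to xx$, for $\min$, $\max$ and $\lhd$, and for the crossing $xy\to yx$. None needs an assumption on the input values.*

*Proof.* A fork and a pinwheel exchange two adjacent fuses that have opposite signs and equal values. We may therefore twist a cable at will. We may also copy it:
$$x^+x^-\to x^+x^+x^-x^-\to x^+x^-x^+x^-.$$

If $x\le y$, a single fuse with value $y$ can cross the cable $x$. Use a fork, a latch and a bridge:
$$y^-x^+x^-\to y^-x^+x^-x^-\to x^+y^-x^-\to x^+x^-y^-.\tag{1}$$
Twists and symmetries give the other sign and the other direction. Applying (1) twice crosses two cables whose values are in a known order.

For $z=\max(x,y)$, copy the cable $x$ and use (1), which applies because $x\le z$:
$$x\,y\to x\,x^+y^+y^-\to x\,z^+y^-\to z^+x\,y^-\to z^+x^-y^-\to z^+z^-.$$
The value $z=x\lhd y$ also satisfies $x\le z$. The same diagram computes it if we twist $y$ first and use inhibitors in place of maxima.

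For $z=\min(x,y)$, use a pinwheel, which applies because $z\le x$:
$$x^-x^+y^+y^-\to x^-x^-z^+y^-\to z^+w^-y^-\to z^+\min(w,y)^-.$$
Here $w=x$ if $x\le y$, and $w=\infty$ otherwise. In both cases $\min(w,y)=z$.

For the general crossing, let $m=\min(x,y)$ and $M=\max(x,y)$. Checking the cases $x<y$, $x=y$ and $x>y$ gives
$$y=\min(m\lhd x,\,M),\qquad x=\min(M,\,m\lhd y).$$
Both $x$ and $y$ can cross $m$. So the following diagram is planar:
$$xy\to xxxyyy\to xxmyy\to xxmmyy\to xmxymy\to xmMMmy\to(m\lhd x)\,M\,M\,(m\lhd y)\to yx.\qquad\square$$

**Tiles.** The next lemma gives these diagrams a common size and a common delay. *Tick* $k$ means time $kT$.

**Lemma 4.** *There are an even $T$ and square patterns of a common even side, called tiles, for straight and bent cables and for all the operations of Lemma 3, in every orientation. Cables meet at the middles of the sides. If the inputs enter a tile at ticks $k_i$, then an output with function $h$ enters the next tile at tick $h((k_i)_i)+1$.*

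**Macro-cells.** Let $G$ be $k$-change. Give each cell a counter, initially $k$, that decreases at each change and forbids further changes once it is 0. The resulting CA is freezing. From these initial counters, its first component follows $G$. It therefore suffices to simulate a CA with states $\{0,\dots,n\}$ whose local rule $f$, on a neighborhood $N$, never increases a state.

Fix an initial configuration $c$. Let $\tau_{z,l}$ be the first time at which cell $z$ has state at most $l$, and put $\tau_{z,-1}=\infty$. For a pattern $w\in\{0,\dots,n\}^N$, put
$$X_{z,w}=\max_{i\in N}\tau_{z+i,\,w_i},\qquad Y_{z,w}=\min_{i\in N}\tau_{z+i,\,w_i-1}.$$
Cell $z$ sees $w$ at time $t$ exactly when $X_{z,w}\le t<Y_{z,w}$. Hence
$$\tau_{z,l}=\min\Bigl(\sigma_{z,l},\ 1+\min_{w:\,f(w)\le l}\bigl(X_{z,w}\lhd Y_{z,w}\bigr)\Bigr),\tag{2}$$
where $\sigma_{z,l}=0$ if $c_z\le l$, and $\sigma_{z,l}=\infty$ otherwise.

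Equations (2) describe a periodic circuit of tiles, in which only the inputs $\sigma_{z,l}$ depend on $c$. The current state of a cell can be read from the set of its cables that have burnt. Appendix 6.5 gives the layout and completes the proof of the main result.

**Theorem 2.** *A two-dimensional CA is simulated by $\mathrm{Maj}^2$ if and only if it is bounded-change. The simulation can be chosen context-free.*

For example, the majority vote runs Life without Death, which is not monotone, from every configuration and for all time. It also inherits the undecidability of freezing CA.

**Corollary 1.** *There is a doubly periodic configuration $p$ for which the following problem is undecidable. Given a configuration that differs from $p$ in finitely many cells, does the origin ever take state 1 under $\mathrm{Maj}$?*

## 4 An Obstacle beyond Bounded Change

Decoding restores universality for bounded-change CA. It cannot do so for convergent CA. Simulation by a fixed automaton is an arithmetical property, whereas convergence is not.

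**Theorem 3.** *The set of convergent CA is $\Pi^1_1$-complete. No convergent CA simulates all convergent CA.*

In the plane, the three classes therefore behave differently.

| Class | Universal element for injective simulation | Universal element with decoding |
|---|---|---|
| freezing | yes [2] | yes [2] |
| bounded-change | no | yes: $\mathrm{Maj}^2$ |
| convergent | no | no |

## 5 Perspectives

The construction leaves several questions open.

- Does $\mathrm{Maj}^2$ simulate every *freezing* CA injectively? Our gates retain a trace of the order in which their inputs arrived, and this trace would have to be erased.
- Which other threshold rules are universal? The majority vote on the Moore neighborhood is the first case to examine.
- What can the majority vote simulate under asynchronous updates? The pinwheel depends on exact timing.

## References

1. E. R. Banks. *Information processing and transmission in cellular automata.* PhD thesis, MIT, 1971.
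2. F. Becker, D. Maldonado, N. Ollinger, G. Theyssier. Universality in freezing cellular automata. CiE 2018. arXiv:1805.00059.
3. M. Delorme, J. Mazoyer, N. Ollinger, G. Theyssier. Bulking II: Classifications of cellular automata. *Theoret. Comput. Sci.*, 2011.
4. D. Doty, J. Lutz, M. Patitz, R. Schweller, S. Summers, D. Woods. The tile assembly model is intrinsically universal. FOCS 2012.
5. Y. Ginosar, R. Holzman. The majority action on infinite graphs: strings and puppets. *Discrete Math.*, 2000.
6. E. Goles, P. Montealegre. The complexity of the majority rule on planar graphs. *Adv. Appl. Math.*, 2015.
7. E. Goles, P. Montealegre, K. Perrot, G. Theyssier. On the complexity of two-dimensional signed majority cellular automata. *J. Comput. Syst. Sci.*, 2018.
8. E. Goles, J. Olivos. Periodic behaviour of generalized threshold functions. *Discrete Math.*, 1980.
9. E. Goles, N. Ollinger, G. Theyssier. Introducing freezing cellular automata. AUTOMATA 2015.
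10. D. Harel. Recurring dominoes: making the highly undecidable highly understandable. *Ann. Discrete Math.* 24, 1985.
11. A. Madhavan, T. Sherwood, D. Strukov. Race logic: a hardware acceleration for dynamic programming algorithms. ISCA 2014.
12. P. Montealegre, M. Ríos-Wilson. The two-dimensional majority rule is P-complete. arXiv:2610.04311, 2026.
13. C. Moore. Majority-vote cellular automata, Ising dynamics, and P-completeness. *J. Stat. Phys.*, 1997.
14. G. Moran. On the period-two-property of the majority operator in infinite graphs. *Trans. Amer. Math. Soc.*, 1995.
15. N. Ollinger, G. Theyssier. Freezing, bounded-change and convergent cellular automata. *DMTCS* 24(1), 2022.
16. J. E. Smith. Space-time algebra: a model for neocortical computation. ISCA 2018.
17. O. Tamuz, R. Tessler. Majority dynamics and the retention of information. *Israel J. Math.*, 2015.
18. R. Vollmar. On cellular automata with a finite number of state changes. *Computing*, Suppl. 3, 1981.

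## 6 Appendices

### 6.1 Proofs of Theorems 1 and 3

Both proofs compare the logical complexity of a class with that of simulation, a method used in [3]. They share a bouncing token, similar to the one in [15].

**Quadrant systems.** A *quadrant system* consists of a finite alphabet $\Sigma$, a set of *marked* letters, and a relation $R\subseteq(\Sigma\cup\{\square\})^2\times\Sigma$. A *filling* is a map $s:\mathbb N^2\to\Sigma$ such that
$$\bigl(s(i-1,j),\,s(i,j-1),\,s(i,j)\bigr)\in R\quad\text{for all }i,j\ge0,$$
with $s=\square$ outside the quadrant. We use two standard facts.

- **(a)** If $R$ is the graph of a function, it is $\Sigma^0_1$-complete to decide whether the unique filling contains a marked letter. Indeed, the antidiagonals are successive configurations of a one-dimensional CA, which can run a Turing machine on the empty tape.
- **(b)** For general $R$, it is $\Sigma^1_1$-hard to decide whether some filling contains infinitely many marked letters. This contains Harel's $\Sigma^1_1$-complete problem [10]: can a given Wang tile set tile the quadrant with a given tile occurring infinitely often in the first column?

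**The static layer.** Each cell carries a letter, a parity and two flags $h,v$. The flags claim that the cell lies on the horizontal or the vertical axis. A cell is *sound* if its west letter, its south letter and its own letter satisfy $R$. Here the west letter is read as $\square$ if $v$ is set, and the south letter is read as $\square$ if $h$ is set. A *start* is a sound even cell with both flags.

Draw an arrow between sound cells $z$ and $z'$ in the following cases.

| $z$ | Position of $z'$ | Requirement on $z'$ |
|---|---|---|
| even, $h$ | east | odd, $h$, not $v$ |
| even, not $h$ | south-east | even, not $v$, same $h$ as its west neighbor |
| odd, $v$ | north | even, $v$, not $h$ |
| odd, not $v$ | north-west | odd, not $h$, same $v$ as its south neighbor |

The four requirements exclude one another, so all in-degrees and out-degrees are at most one. A start has in-degree zero. There is no cycle: the coordinate sum never decreases, and consecutive diagonal steps have the same direction.

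By induction, the path from a start sweeps the antidiagonals of its quadrant in order, and all flags on it are truthful. Its letters therefore form an initial part of a filling if $R$ is a function. They form a whole filling if the path is infinite.

**The token.** Each cell also carries $0$, $1$, or one of the tokens $\rightarrow,\leftarrow$. An arrow is a *link* if its ends carry $(1,1)$, $(1,\text{token})$, $(\text{token},0)$ or $(0,0)$. A *segment* is a maximal path of links. It contains at most one token.

The token $\rightarrow$ turns around on a marked letter. Otherwise it moves forward along a link, leaving 1 behind. The token $\leftarrow$ turns around on a start. Otherwise it moves backward along a link, leaving 0 behind. A token that can neither turn nor move stays where it is. This defines a CA $G_R$.

Segments do not change over time. Moves preserve links, and segments without a token are static. In a segment with a token, the first cell never carries 0 and the last never carries 1. So no new link appears.

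*Proof of Theorem 1.* Let $R$ be a function. If its filling contains a marked letter, a token can bounce forever between the start and that letter. Then $G_R$ is not convergent.

Otherwise no segment contains both a start and a marked letter. Each token turns at most once, so it visits each cell at most twice, and $G_R$ is 4-change.

Suppose that a convergent $U$ injectively simulates all 4-change CA. Every CA simulated by $U$ is convergent, because decoding is local. Hence $U$ injectively simulates $G_R$ exactly when the filling has no marked letter.

But injective simulation is recursively enumerable: guess $\phi,\pi,S$, and check the local identities $\pi\phi=\mathrm{id}$ and $U^S\phi=\phi G_R$. This contradicts (a). ∎

*Proof of Theorem 3.* Give each cell one more flag, *fresh*. The token $\rightarrow$ now turns only on a fresh marked cell, and it clears the flag when it does. Call this CA $G'_R$.

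If some filling has infinitely many marked letters, a token can return to its start infinitely often. Otherwise every segment with a start has finitely many marked cells, and a token in any other segment turns at most once. Every token then turns finitely often, so $G'_R$ is convergent.

By (b), convergence is $\Pi^1_1$-hard. It is $\Pi^1_1$ by its definition. The set of CA simulated by a fixed $U$ is $\Sigma^0_2$, because the identity in Definition 2 is decidable for each $\phi,\pi,S,t$. If $U$ is convergent, this set contains only convergent CA, so it cannot contain them all. ∎

### 6.2 Proof of Lemma 1

Join each bit to its five inputs. This gives an undirected graph in which the bits refreshed at any one step are pairwise nonadjacent. Give an edge the weight $(3/4)^r$, where $r$ is the smaller $\ell^1$-norm of the cells containing its ends. The total weight $W$ is finite.

Let the energy be the total weight of the edges whose ends disagree. At a cell of norm $r$, all incident weights lie between $(3/4)^r$ and $\frac43(3/4)^r$. A bit changes only if at least three of its five edges disagree. The change therefore lowers the energy by at least
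$$\left(3-2\cdot\tfrac43\right)(3/4)^r=\tfrac13(3/4)^r.$$
So the bits at the origin change at most $3W$ times. ∎

### 6.3 Proof of Lemma 2

**Conventions.** Coordinates are (row, column). The figures use these symbols besides $a$ and $b$:

| Symbol | Meaning | Label |
|---|---|---|
| `#` | wall | 1 |
| `.` | wall | 0 |
| `+` | path for a positive front | 0 |
| `-` | path for a negative front | 1 |

Each figure is surrounded by a margin that repeats its border rows and columns. Every `#` and `.` then lies in a $2\times2$ square of its own state. A path that reaches the border continues as a fuse, so a gate interacts with the outside only through these fuses. In each initial pattern, every cell satisfies (S1) or (S2).

Suppose that only positive fronts enter a stable pattern. By monotonicity, bits can only rise, and the pattern settles within a bounded time of each arrival. To find the outcome, it suffices to list permitted rises, in any order, until a stable labeling is reached. The symmetric statement holds for negative fronts. The response of a stable pattern to one front takes a time that depends only on the parity of its arrival.

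**Maximum.** Join three positive fuses in a T, with a wall in state 1 as the fourth neighbor of the junction. The junction burns exactly one step after both input arms have burnt. It then lights the third arm.

**Bridge, fork and repeater.**

```
                       1
   0 1 2 3 4 5 6 7 8 9 0
0  # + # # + # # . . # #
1  # + # # + # # # b b .
2  # + # # + # # # b b .
3  # + a a + a a a + # #
4  # + a a + a a a + # #
5  # + # # + # # # + # #
```
*Figure 1. The bridge.*

A front in column 4 raises $A(3,4)$ and $A(4,4)$, whose horizontal neighbors are $a$, and leaves at the other end. These two cells become $a$, and the rest of the column becomes 1. The result is stable by (S1) and (S2). Call this new pattern the *tap*.

Now send a front into either end of column 1 of the tap. In rows 3 and 4, the $A$-bit rises, supported by the wall, the neighboring $a$ and the preceding cell. The $B$-bit then rises, supported by the wall, its own $A$-bit and the preceding cell. So the front passes through.

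Each $B$-bit of the strip of $a$'s already has two inputs equal to 1: its own $A$-bit and a wall. These bits therefore rise from left to right. Next $B(3,8)$ rises, supported by the strip, the $b$ above it and the wall. Then $B(4,8)$ and $B(5,8)$ rise at the next two steps. A front led by $B$ leaves through column 8.

Thus the tap is a fork. Anchoring the far end of column 1 makes it a repeater, and exchanging $a$ with $b$ changes its leading letter. Figure 1 with the same anchor is a bridge. It takes $x$ in column 4, and $y$ in column 1 with a sufficiently larger offset.

**Minimum.** Pass the two inputs through repeaters that emit fronts led by $A$. Join their outputs to the two ends of column 1 of a third tap. In this tap:

- an $A$-bit of column 1 rises one step after the first adjacent $A$-bit of that column;
- a $B$-bit of column 1 rises one step after the $A$-bit of its own cell;
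- a $B$-bit of the strip, or $B(3,8)$, rises one step after the first adjacent $B$-bit rises.

The output time is therefore the minimum of the times that the two fronts would produce separately. These times have the same parity, so we can choose the input offsets to make them equal when $x=y$.

A front may travel backward into the other repeater. It cannot light column 1 there, because every cell of that column has two neighbors labeled 0 until its own front arrives.

**Latch and inhibitor.**

```
                       1 1 1 1 1 1 1 1 1 1
   0 1 2 3 4 5 6 7 8 9 0 1 2 3 4 5 6 7 8 9
0  . . . . . . . . . . . . . . . . . . - .
1  # a a a a a a a a a a a a a a a a a - -
2  # a a a a a a a a a a a a a a a a a . .
3  + + + + + + + + + + + + + + + + a a . .
4  # a a - - - - - - - - a a # # + # # # #
5  # a a - . . b b . . - a a # # + # # # #
6  . . . - . . b b . . - . . # # + # # # #
7  . . . - . . # # . . - . . # # + # # # #
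```
*Figure 2. The latch. The fuse leaving $(1,19)$ is anchored.*

While bits are falling, the following rules apply.

- **(R1)** An $a$ with two neighbors labeled 0 becomes 0.
- **(R2)** A 1 with two neighbors labeled 0, and a third not labeled 1, becomes 0.
- **(R3)** A 1 with three neighbors labeled 0 or $a$ loses its $B$-bit.

Choose the offsets so that, when $x\le y$, the following stages occur in order and each finishes before the next begins.

*Closing.* The front $x^+$ enters at $(3,0)$. Each of the cells $(3,1),\dots,(3,15)$ has two neighbors off the path with $A=1$, so its $A$-bit rises. The front leaves at $(7,15)$. These fifteen cells are now $a$, and each has three neighbors labeled $a$. The labeling is stable.

*Parking.* The front $x^-$ enters at $(7,3)$. By (R2) it turns its path to 0 as far as $(5,3)$. By (R1), cells $(5,2)$ and $(5,1)$ become 0. By (R3), cells $(4,3),(4,4),(4,5)$ become $a$. The labeling is again stable. In particular, $(4,1)$ and $(4,5)$ have neighbors $a,a,0,1$. The cell $(4,6)$ has a 1 to its right, an $a$ above and a $b$ below. The front stops there.

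*Releasing.* The front $y^-$ enters at $(0,18)$ and turns $(1,18)$ to 0. By (R1), rows 1, 2 and 3 then become 0 in columns 17 down to 1. The cells $(4,3),(4,4),(4,5)$ follow. Now (R2) applies successively to $(4,6),\dots,(4,10),(5,10),(6,10),(7,10)$. A negative front leaves at $(7,10)$, a fixed time after $y^-$ entered.

This proves the action of the latch.

For the inhibitor, also anchor the fuses at $(0,18)$ and $(7,15)$. Send $y^+$ to $(3,0)$, and send $x^-$ to $(7,3)$ with a sufficiently larger offset. If $y\le x$, the negative front is parked forever. If $x<y$ and $T$ is large, columns 0 to 15 of row 3 are still 0 when the negative front arrives. Rule (R2) then carries it to $(7,10)$. A later positive front cannot affect this output.

**Pinwheel.**

```
                        1 1 1                        1 1 1
    0 1 2 3 4 5 6 7 8 9 0 1 2    0 1 2 3 4 5 6 7 8 9 0 1 2
 0  . . . . # # . . . . . - .    . . . . # # . . . . . 0 .
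 1  . . . . . - + # # . . - .    . . . . . 1 0 # # . . 0 .
 2  . . . . . - + # # . . - .    . . . . . 1 0 # # . . 0 .
 3  . # # a a - + a a . . - .    . # # a a a 0 a a . . 0 .
 4  . # # a a - + a a . . - .    . # # a a 0 0 a a . . 0 .
 5  . + + + + b b - - - - - .    . 0 0 0 0 0 0 a a 0 0 0 .
 6  - - - - - b b + + + + + #    0 0 0 0 0 0 a a a 1 1 1 #
 7  . . . a a + - a a # # + #    . . . 0 0 a 1 a a # # 1 #
 8  . . . a a + - a a # # + +    . . . 0 a a 1 a a # # 1 1
 9  . . . a a + - . . . . # #    . . . a a 0 1 . . . . # #
10  . . . a a + - . . . . # #    . . . a a 0 1 . . . . # #
11  . . . a a + - - - - - . .    . . . a a 0 1 1 1 1 1 . .
12  . . . a a + a a . . - . .    . . . a a 0 a a . . 1 . .
13  . . . a a + a a . . - . .    . . . a a 0 a a . . 1 . .
14  . . . # # + # # . . - . .    . . . # # 0 # # . . 1 . .
```
*Figure 3. The pinwheel initially (left), and after step 13 in the case $x=y$ (right).*

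The negative inputs are $(0,11)$, with offset 0, and $(6,0)$, with offset 7. The positive input is $(8,12)$, with offset 2. The outputs are $(14,5)$ and $(14,10)$. The bit $A(r,c)$ is refreshed when $t+r+c$ is even, so $A$ leads the positive front and $B$ leads the negative ones. If $x=\infty$, nothing happens. Otherwise, count steps from time $Tx$.

*Case $x=y$.* Through step 7 the fronts simply burn their paths. Each cell changes its second bit one step after its first. From step 5, two fronts run side by side along rows 5 and 6, and they reach column 9 at step 7. They do not hinder each other, because each leading bit reads a bit of the adjacent path that has not yet changed.

The following table lists all changes during the next six steps.

| Step | Bits that rise | Bits that fall |
|---|---|---|
| 8 | $A(6,8),\ B(6,9)$ | $B(5,8),\ A(5,9),\ B(6,1),\ A(6,0)$ |
| 9 | $A(6,7)$ | $B(5,7),\ B(6,2),\ A(6,1)$ |
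| 10 | $A(6,6)$ | $B(5,6),\ B(6,3),\ A(6,2)$ |
| 11 | $A(6,5)$ | $B(5,5),\ B(6,4),\ A(6,3)$ |
| 12 | $A(7,5)$ | $B(6,5),\ B(4,5),\ A(6,4),\ A(7,3)$ |
| 13 | $A(8,5)$ | $B(6,6),\ B(3,5),\ A(4,5),\ A(6,5),\ A(7,4),\ A(8,3)$ |

To check a line, it suffices to examine the bits with an input that changed at the preceding step. The result is the right half of Figure 3.

Consider the region in rows 7 to 14 and columns 0 to 10. Influence can enter it only from row 6, and none of its bits changes before step 12. Hence none of its bits in row $r$ changes before step $r+5$. Both horizontal neighbors of $(r,5)$ initially have $A=1$. By induction, $A(r,5)$ rises at step $r+5$. The positive output fires at step 19.

For the negative output, let $Z$ be the set of cells with $B=0$ after step 13, omitting $(1,6)$, $(2,6)$ and $(14,5)$. In Figure 3, every cell of $Z$ is a wall or has three neighbors in $Z$. So all these $B$-bits stay 0 forever. The cell $(7,6)$ has three neighbors in $Z$, and each later cell on the path to $(14,10)$ has two. Their $B$-bits fall in succession, and the negative output fires at step 25.

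*Case $x<y$.* At first only the positive front enters, so bits only rise. It reaches $(6,9)$ at step 7. Each $A$-bit on the route
$$(6,8),\ (6,7),\ (6,6),\ (6,5),\ (7,5),\dots,(14,5)$$
has two inputs equal to 1 besides its predecessor. So the output fires by step 19. It cannot fire earlier, since every cell changed by step 7 is at distance at least 12 from it. The delay is thus the same as in the first case.

The bit $B(7,5)$ also rises, supported by its own $A$-bit, $B(6,5)$ and $B(7,6)$. The cells $(6,5),(6,6),(7,5),(7,6)$ then form a permanent square of 1s. This square anchors the negative output path, which never burns.

If the negative inputs arrive later, they arrive seven steps apart at cells at distance 17. Neither can light the other's fuse first. ∎

### 6.4 Proof of Lemma 4

Only finitely many diagrams are needed. Draw each on a grid inside a square, with its inputs and outputs at the required sides. Magnify the drawings by a large even factor $L$, and put the gates at the vertices.

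Replace each edge by a fuse with a border of width two in the opposite state. Insert one repeater in it, and reserve beside it a private square of side proportional to $L$. Keep distinct structures apart, and fill the remaining area with $2\times2$ squares of 0s.

Each edge now has delay $O(L)$. A zigzag in its private square adds any even delay up to a constant times $L^2$. The leading letter of its repeater sets the parity of the arrival time. So there are constants $C,\gamma>0$ such that every integer delay in $[CL,\gamma L^2]$ is available on every edge.

Number the gates $1,2,\dots$ in topological order. Choose an even $K$ with $2CL\le K=O(L)$, and add $jK$ to all offsets of gate $j$. Let $T=(J+1)K$, where $J$ bounds the number of gates in any diagram. Require fronts to enter the tile at offset 0 and to enter the next tile at offset $T$.

For large $L$, all the edge delays needed lie in $[CL,\gamma L^2]$. Also, $T$ exceeds the fixed thresholds of the gates in Lemma 2. Induction along the topological order gives the stated outputs. ∎

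### 6.5 Proofs of Theorem 2 and Corollary 1

*Proof of Theorem 2.* Suppose that $\mathrm{Maj}^2$ simulates $G$. A decoded cell can change only when one of a fixed finite number of cells of the simulator changes. By Lemma 1, $G$ is bounded-change.

For the converse, we realize equations (2). Call the outer minimum in (2) the *register* $(z,l)$. It has a *source* input $\sigma_{z,l}$ and a *feedback* input. Expand the rest of (2) into forks and binary gates. A constant $\infty$ is a cable anchored at its beginning. The circuit is periodic, with finitely many gates per cell. Without the feedback edges, it is acyclic and has bounded depth.

Draw this circuit periodically on the grid of tiles, using a crossing tile wherever two cables meet. Crossing tiles work for arbitrary arrival ticks, so each delays both cables by one tick, like any other piece of cable. Magnify the drawing by a large even factor $L'$, and place the gates at positions with even coordinates. Zigzags then give each edge any even delay between constant multiples of $L'$ and of $(L')^2$.

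As in Appendix 6.4, choose even levels $\ell_g=O(L')$ for the gates, periodically. Registers have level 0, and levels increase sufficiently along each edge other than a feedback edge. Choose an even $D=O(L')$ sufficiently larger than all levels. Give an ordinary edge $g\to g'$ the delay $\ell_{g'}-\ell_g$, and give a feedback edge from $g$ the delay $D-\ell_g$. These delays include the tick spent in $g$.

The operations $\min$, $\max$ and $\lhd$ commute with $k\mapsto Dk+\ell$. Hence the value $k$ enters gate $g$ at tick $Dk+\ell_g$, and each feedback edge adds 1 to its value.

A block is one period of this layout. To encode $c_z$, start with the source cable of register $(z,l)$ already burnt, up to and including the register's input cells, whenever $c_z\le l$. Leave the other source cables unburnt and anchored. Blocks have even sides, so converting labels into states at time 0 gives a context-free encoding.

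By induction on ticks, every tile receives its fronts at multiples of $T$ and behaves as in Lemma 4. The register values therefore satisfy (2). This system has a unique solution, because the values that are at most $t$ determine those that are at most $t+1$. So the register values are the $\tau_{z,l}$.

At time $DTt$, one of the two positive input cells of register $(z,l)$ has burnt exactly when $\tau_{z,l}\le t$. Decode a block as the least such $l$, or arbitrarily if there is none, and discard the counter. This gives $G^t(c)_z$ for every $t\ge0$. Since $DT$ is even, it is a context-free simulation by $\mathrm{Maj}^2$. ∎

*Proof of Corollary 1.* Take a one-dimensional CA of radius 1 that runs a universal Turing machine on a quiescent blank background. Add two states, $\top$ above all its symbols and $\bot$ below them, and define a planar freezing CA as follows.

A cell that sees a halting symbol or $\bot$ in its Moore neighborhood becomes $\bot$. Otherwise, a cell in state $\top$ with a symbol among its three lower neighbors applies the one-dimensional rule to them, reading $\top$ as blank. All other cells keep their state.

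Start with the machine's finite initial configuration in one row and $\top$ everywhere else. The origin reaches $\bot$ exactly when the machine halts. The encoding of this configuration differs from the periodic encoding of the all-$\top$ configuration in finitely many cells. The positive feedback input of register $(0,\bot)$ burns exactly when the machine halts. Translating this cell to the origin proves the claim. ∎
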